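\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[unicode]{hyperref}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bd}{\mathbf d}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bo}{\mathbf 0}
\newcommand{\beps}{\boldsymbol\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
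\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Octahedral coverings and Cayley graphs of degree six]
{Thin lattice coverings by the octahedron and the largest Abelian Cayley graphs of degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the body-centered cubic lattice is the only lattice attaining the
covering density $9/8$ of the regular octahedron, and that it is stable with the
optimal exponent. Both facts follow from a description of thin coverings that
remains valid well above the minimum density. The description is strong enough to
solve the discrete problem exactly: for every $k\ge17$ we find the largest order of
an undirected Abelian Cayley graph with three generators and diameter at most $k$,
together with all extremal graphs. Combined with the published computer search for
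$k\le18$, this proves the conjecture of Dougherty and Faber for every diameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $O=\{\bx\in\R^3:|\bx|_1\le1\}$ be the regular octahedron, and put
$K=\frac32O$. A lattice $L$ with $K+L=\R^3$ gives a covering of density
$\vol(K)/\det L$. The body-centered cubic lattice
$$L_0=2\Z^3\cup\bigl((1,1,1)+2\Z^3\bigr)$$
gives density $9/8$. Dougherty and Faber~\cite{DF} showed that this covering is
locally optimal and conjectured that it is the thinnest lattice covering. Lian and
Xue~\cite{LX} recently proved that conjecture. Their argument starts from a lattice
of density strictly below $9/8$, so it does not describe the lattices at or near
the minimum. Our first result does so.

\begin{theorem}\label{thm:stability}
Let $K+L=\R^3$ be a lattice covering of density $\theta<8/7$, and put
$\eta=1-9/(8\theta)$. Then $\eta\ge0$, and $L=AL_0$ for a matrix $A=(a_{ij})$ with
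$$|a_{ii}-1|\le2\sqrt\eta,\qquad |a_{ij}|\le2\eta\quad(i\ne j).$$
In particular, $L_0$ is the only covering lattice of density $9/8$. The exponent
$1/2$ cannot be increased.
\end{theorem}

The covering problem arose in~\cite{DF} from the degree--diameter problem. Let
$M_3(k)$ be the largest order of an Abelian group $H$ with generators
$g_1,g_2,g_3$ such that $\operatorname{Cay}(H,\{\pm g_1,\pm g_2,\pm g_3\})$ has
diameter at most $k$. Write $H=\Z^3/\Lambda$, where $\Lambda$ is the lattice of
relations among the generators, and put $S_k=kO\cap\Z^3$. The diameter is at most
$k$ exactly when $S_k+\Lambda=\Z^3$. For every $k$, Dougherty and Faber constructed
a cyclic example of order
$$
F(k)=\begin{cases}
(32k^3+48k^2+54k+27)/27,&k\equiv0\pmod3,\\
(32k^3+48k^2+78k+31)/27,&k\equiv1\pmod3,\\
(32k^3+48k^2+54k+11)/27,&k\equiv2\pmod3,
\end{cases}
$$
and they conjectured that $M_3(k)=F(k)$. With $n=2k+1$, the three cases combine into
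$$F(k)=4\Bigl\lfloor\frac n3\Bigr\rfloor\Bigl\lfloor\frac{n+1}3\Bigr\rfloor
\Bigl\lfloor\frac{n+2}3\Bigr\rfloor+n>\frac{4n^3}{27}.$$
The theorem of Lian and Xue determines the leading term,
$M_3(k)=\frac{32}{27}k^3+O(k^2)$. We obtain the exact value and the cases of equality.

\begin{theorem}\label{thm:main}
Let $k\ge17$ and $n=2k+1$. Then $M_3(k)=F(k)$. A lattice $\Lambda\subseteq\Z^3$ of
index $F(k)$ satisfies $S_k+\Lambda=\Z^3$ if and only if, after a signed permutation
of the coordinates, $\Lambda=AL_0$ with $A$ one of the matrices
\begin{equation}\label{eq:extremal}
\begin{pmatrix}
\lfloor\frac n3\rfloor&\frac12&\frac12\\[2pt]
-\frac12&\lfloor\frac{n+1}3\rfloor&\frac12\\[2pt]
-\frac12&-\frac12&\lfloor\frac{n+2}3\rfloor
\end{pmatrix},
\qquad
\begin{pmatrix}
a&\frac12&\frac12\\[2pt]
-\frac12&b&0\\[2pt]
-\frac12&0&b
\end{pmatrix}.
\end{equation}
In the second matrix $a\in\Z$, $a+2b=n$ and $|a-b|=\frac12$, so it occurs only
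for $k\not\equiv1\pmod3$.
\end{theorem}

The number of extremal lattices agrees with the one or two known families listed by
Lewis~\cite[Section~4]{Lewis}. The remaining diameters are covered by the exhaustive
computer search of Dougherty and Faber, which established that their graphs are
extremal among Abelian Cayley graphs for $k\le18$; see~\cite{DF} and the account
in~\cite[Section~4]{Lewis}.

\begin{corollary}\label{cor:all}
For every $k\ge1$ we have $M_3(k)=F(k)$. This is also the largest order of a
circulant graph of degree six and diameter at most $k$.
\end{corollary}

For $k\le16$ the corollary rests on that search, which we have not repeated.
Theorems~\ref{thm:stability} and~\ref{thm:main} use no computer calculation. For
directed graphs, Xue~\cite{Xue} has determined the lattice covering density of the
tetrahedron and deduced the exact maximum order for diameters congruent to $7$
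modulo $10$. In that case the continuous bound is attained by graphs. In the
undirected case it misses the answer by a term of order $k^2$.

We follow the plan of~\cite{LX}, which passes from a periodic chain of lattice
tetrahedra to six Kuhn tetrahedra and then bounds a determinant. We quote two
results from that paper in Section~\ref{sec:outline}, and we indicate below where
its other ideas are used. The main new step is to make the plan work for
determinants below the optimal value $4$. We also replace the polyhedral estimate
of~\cite[Section~8]{LX} by an elementary inequality that locates the lattice.

\section{Normalization and proof outline}\label{sec:outline}

\subsection{The structure theorem}

We have $\vol(K)=9/2$ and $\det L_0=4$. Both theorems are deduced from the
following statement. A \emph{sign vector} is an element of $\{\pm1\}^3$.

\begin{theorem}\label{thm:structure}
Let $L$ be a lattice such that
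\begin{equation}\label{eq:standing}
K+L=\R^3,\qquad |\bv|_1>\tfrac32\quad(\bv\in L\setminus\{\bo\}),\qquad
D:=\det L>3.68.
\end{equation}
Then $L=AL_0$, where $|A\beps|_1\le3$ for every sign vector $\beps$, and the numbers
$\delta=3-\tr A$ and $u=\max_{i<j}(|a_{ij}|+|a_{ji}|)$ satisfy
\begin{equation}\label{eq:structure}
\tfrac23<a_{ii}<1.37,\qquad u\le\delta<0.09,\qquad
|\det A|\le a_{11}a_{22}a_{33}+\tfrac34u^2.
\end{equation}
\end{theorem}

We call a vector \emph{short} if its $\ell_1$ norm is at most $3$. Two points in a
common translate of $K$ differ by a short vector. The first quoted result
is~\cite[Lemma~4.1]{LX}.

\begin{lemma}[Lian--Xue]\label{lem:four}
If $\bx,\by,\bz$ and $\bx+\by+\bz$ are short, then $|\det(\bx,\by,\bz)|\le8$.
\end{lemma}

A \emph{periodic chain} is a finite integer combination of symbols
$[\bp_0,\bp_1,\bp_2,\bp_3]$ with $\bp_i\in L$. The symbols are alternating in their
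entries and unchanged by a common lattice translation, and the four points may be
coplanar. The boundary $\partial$ is the alternating sum of the faces, taken modulo
translation. The linear function $d$ assigns to a symbol the integer
$\det(\bp_1-\bp_0,\bp_2-\bp_0,\bp_3-\bp_0)/D$. The second quoted result
is~\cite[Proposition~3.2]{LX}.

\begin{proposition}[Lian--Xue]\label{prop:chain}
If $K+L=\R^3$, there is a periodic chain $z$ with $\partial z=0$ and $d(z)=6$ such
that the four points of each term lie in a translate of $K$.
\end{proposition}

\subsection{Outline of the proof}

When $D>4$, Lemma~\ref{lem:four} shows that the vectors in its hypothesis form a
basis of $L$ whenever they are independent lattice vectors. When $D\le4$, it allows
a sublattice of index two. Section~\ref{sec:unimodular} excludes this possibility
under~\eqref{eq:standing}, using the fact that a certain point of $\frac12L$ is
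covered. Section~\ref{sec:kuhn} then extracts six Kuhn tetrahedra from the chain,
and Section~\ref{sec:matrix} turns the six containments into~\eqref{eq:structure}.

In Section~\ref{sec:completion} we show that a Cayley graph of order at least $F(k)$
gives a covering of $\R^3$ by translates of $(k+1)O$. After scaling, its determinant
is about $4(n/(n+1))^3$, which exceeds $3.68$ for $k\ge17$.
Theorem~\ref{thm:structure} makes the matrix $A$ nearly diagonal, and integrality
then determines it.

\section{Short quadrilaterals are unimodular}\label{sec:unimodular}

The goal of this section is Corollary~\ref{cor:unimodular}. An exception to it would
give a basis $\bv,\bw,\bw'$ of $L$ with $\bw\pm\bv$ and $\bw'\pm\bv$ short. We first
bound the determinant of such a basis in terms of $\bv$, and then improve the bound
by using the covering.

After a signed permutation of the coordinates, let $\bv=(a,b,c)$ with
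$a\ge b\ge c\ge0$. Assume that $\lambda=a+b+c$ lies in $[\frac32,3]$, and put
\begin{gather*}
t=3-\lambda,\qquad P=a+b,\qquad Q=a-b,\qquad m=\max\{Q,c\},\\
H=Pt+c\lambda=P(3-P)+c^2,\qquad G=(P-m)H.
\end{gather*}
Let $\ell_0(\bx)=x_1+x_2+x_3$ and $\ell_i(\bx)=\ell_0(\bx)-2x_i$ for $i=1,2,3$.
Since $|\bx|_1=\max_j|\ell_j(\bx)|$, we have
$$B_{\bv}:=\{\bx:|\bx\pm\bv|_1\le3\}
=\{\bx:|\ell_j(\bx)|\le3-|\ell_j(\bv)|,\ 0\le j\le3\}.$$

\subsection{A bound in terms of one vector}

\begin{lemma}\label{lem:lens}
If $\bw,\bw'\in B_{\bv}$, then $|\det(\bv,\bw,\bw')|\le\max\{\frac72,G\}$.
\end{lemma}

\begin{proof}
By continuity we may take $t>0$. Put $(s_1,s_2,s_3)=(0,c,b)$ if $a\ge b+c$, and
otherwise put $(s_1,s_2,s_3)=\frac12(b+c-a,\,a-b+c,\,a+b-c)$. Let
$$\bd_1=s_1(\be_2-\be_3),\qquad \bd_2=s_2(\be_1-\be_3),\qquad
\bd_3=s_3(\be_1-\be_2).$$
Then $B_{\bv}=tO+\sum_i[-\bd_i,\bd_i]$. Indeed, the edges of this sum are parallel to
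vectors $\be_i\pm\be_j$, and its faces with normals $\pm\be_i$ have dimension at most
one. Its facet normals are therefore the $\pm\ell_j$, and the maximum of $\ell_j$ on
it is $3-|\ell_j(\bv)|$.

Projection along $\bv$ maps $B_{\bv}$ to a polygon $\sum_{\bg}[-\bg,\bg]$, whose
generators $\bg$ we list below in the cyclic order of their directions. Write
$\bg\wedge\bg'=2|\det(\bv,\bg,\bg')|$. It suffices to treat two vertices of the
polygon. They are signed sums of the generators, and their signs differ on a set $I$
of cyclically consecutive generators. Hence their determinant with $\bv$ is at most
$$W(I)=\sum_{\bg\in I,\ \bg'\notin I}\bg\wedge\bg'$$
in absolute value. We bound every $W(I)$, using $\lambda\ge t$ and
$$\gamma:=\tfrac32\lambda t+\tfrac18\lambda^2(\lambda-t)
=\tfrac72-\tfrac18(\lambda-2)^2(7-2\lambda)\le\tfrac72.$$

Suppose first that $a\ge b+c$, so that $P-m=2b$. The image of $O$ is the
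parallelogram with vertices $\pm\be_2,\pm\be_3$. The generators are
$$\bg_1=\tfrac t2(\be_2-\be_3),\qquad \bg_2=\bd_3,\qquad
\bg_3=\tfrac t2(\be_2+\be_3),\qquad \bg_4=\bd_2.$$
For $ij=12,13,14,23,24,34$, the products $\bg_i\wedge\bg_j$ are
$$tb\lambda,\quad at^2,\quad tc\lambda,\quad tb(\lambda-2c),\quad
2bc\lambda,\quad tc(\lambda-2b).$$
Thus $W(\{\bg_4\})\le W(\{\bg_2\})=2bH=G$. Every pair of consecutive generators gives
$$W(I)=\lambda t^2+(\lambda-t)\bigl(t(b+c)+2bc\bigr)\le\gamma,$$
because $b+c\le\lambda/2$. The values $W(\{\bg_1\})$ and $W(\{\bg_3\})$ are no larger
than this one.

Suppose now that $a<b+c$, so that $P-m=2s_3$. Let $\{i,j,l\}=\{1,2,3\}$ and
$\sigma_i=s_j+s_l=\lambda/2-s_i$. The image of $tO$ is a hexagon with generators
$\bp_i=\frac t2(\be_j+\be_l)$. The cyclic order is
$\bp_2,\bd_3,\bp_1,\bd_2,\bp_3,\bd_1$, and
$$\bd_i\wedge\bd_j=2\lambda s_is_j,\quad \bp_i\wedge\bp_j=t^2s_l,\quad
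\bd_i\wedge\bp_j=2ts_i^2,\quad \bd_i\wedge\bp_i=2ts_i\sigma_i.$$
Up to complements there are four kinds of sets $I$, and
\begin{align*}
W(\{\bd_i\})&=2s_i(3\sigma_i+2ts_i)=3\lambda s_i-2(2\lambda-3)s_i^2,\\
W(\{\bp_i\})&=t^2\sigma_i+2t(s_j^2+s_l^2)+2ts_i\sigma_i\le3t\sigma_i\le\tfrac{27}8,\\
W(\{\bp_j,\bd_i,\bp_l\})&=3\sigma_i(3-2\sigma_i)\le\tfrac{27}8,\\
W(\{\bd_i,\bp_j\})&=2\lambda s_i\sigma_i+t\lambda s_i+t^2(s_i+s_l)
+2t(s_l\sigma_i+s_is_j).
\end{align*}
The first expression equals $G$ for $i=3$. For $i=1,2$ we have $s_i\le\lambda/4$.
The expression is increasing in $s_i$ on this range, so it is at most
$\lambda^2(9-2\lambda)/8\le27/8$. For fixed $s_i$ and $\sigma_i$, the last expression
is affine in $(s_j,s_l)$. At $s_l=0$ it equals $3s_i(3-2s_i)\le27/8$. At $s_j=0$ it
equals $\frac32\lambda t+2(\lambda-t)s_i\sigma_i\le\gamma$.
\end{proof}

The value $G=4$ is attained at $\bv=(1,1,0)$, so Lemma~\ref{lem:lens} alone is not
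sufficient.

\subsection{Covering the center of the parallelepiped}

\begin{proposition}\label{prop:index-two}
Let $K+L=\R^3$, and let $\bv,\bw,\bw'$ be a basis of $L$ with $|\bv|_1\ge\frac32$
and $\bw,\bw'\in B_{\bv}$. Then $D=\det L\le3.68$.
\end{proposition}

\begin{proof}
Suppose that $D>3.68$. Then $G\ge D$ by Lemma~\ref{lem:lens}. We first restrict
$\bv$. With $\mu=P-c=\lambda-2c$,
$$G\le\mu H=\mu^2(3-\mu)-c\mu(2\mu-3).$$
If $\mu\le\frac32$, then $c\le(3-\mu)/2$ gives $G\le\frac32\mu(3-\mu)\le27/8$. If
$\mu>\frac32$ and $c\ge\frac15$, then
$G\le\frac35\mu+\frac{13}5\mu^2-\mu^3<3.678$. Moreover, $c\le3-P$ gives
$\mu H\le P^2(3-P)$, which is less than $3.63$ for $P\ge\frac73$. Therefore
\begin{equation}\label{eq:window}
c<\tfrac15,\qquad \tfrac32<\mu\le P<\tfrac73.
\end{equation}

Next we claim that $|\bv\times\bx|_\infty\le\frac72$ for $\bx\in B_{\bv}$. From
$|x_1+x_2|\le3-P$ and $|x_1-x_2|\le3-Q$ we obtain
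$$|ax_2-bx_1|\le\tfrac12\bigl(P(3-Q)+Q(3-P)\bigr)=3a-a^2+b^2.$$
This equals $\frac32P-Q(P-\frac32)\le\frac72$. In the same way, the other two
coordinates are at most $3a-a^2+c^2$ and $3b-b^2+c^2$, both of which are less than $3$.

The point $(\bv+\bw+\bw')/2$ is covered. Hence there is a short vector
$$\by=n_0\bv+n_1\bw+n_2\bw'$$
with odd coefficients, and we may take $n_0\ge1$. By the claim,
$|n_1|D=|\by\cdot(\bv\times\bw')|\le\frac{21}2<3D$. Thus $n_1=\pm1$, and likewise
$n_2=\pm1$.

The linear forms
$$\varphi(\bx)=x_1-x_2-\frac QP(x_1+x_2),\qquad
h(\bx)=Px_3-c(x_1+x_2)=\frac{\mu\ell_0(\bx)-\lambda\ell_3(\bx)}2$$
vanish at $\bv$, and $|h|\le H$ on $B_{\bv}$. After changing the signs of $\bw,\bw'$
and exchanging them if necessary, we have
\begin{equation}\label{eq:two-D}
2D=\varphi(\bw)h(\bw')-\varphi(\bw')h(\bw),\qquad 0\le h(\bw),h(\bw')\le H.
\end{equation}
We shall use the numerical bound
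\begin{equation}\label{eq:cubic}
\tfrac12x(3-x)(x+\tfrac32)<3.57\qquad(x\ge0).
\end{equation}

\smallskip\noindent\emph{The case $n_1=-n_2$.}
Every short vector $\bx$ has $|\varphi(\bx)|\le3(1+Q/P)$. This applies to $\bw$,
$\bw'$ and $\by$, and $|\varphi(\by)|=|\varphi(\bw)-\varphi(\bw')|$. Whatever the signs
of $\varphi(\bw)$ and $\varphi(\bw')$, equation~\eqref{eq:two-D} now gives
$D\le\frac32(1+m/P)H$. We average this with $D\le(P-m)H$ and
use~\eqref{eq:window} and~\eqref{eq:cubic}:
$$D\le\tfrac12H\bigl(P+\tfrac32\bigr)
\le\tfrac12\bigl(P(3-P)+\tfrac1{25}\bigr)\bigl(P+\tfrac32\bigr)<3.65.$$

\smallskip\noindent\emph{The case $n_1=n_2$.}
On $B_{\bv}$ the functions $\alpha=t-\ell_0$ and $\beta=3-\mu+\ell_3$ are
nonnegative, and $H-h=(\mu\alpha+\lambda\beta)/2$. Put $\rho=H-h(\bw)$ and
$\rho'=H-h(\bw')$. If $n_1=1$, then $\ell_0(\by)\le3$ gives
$\alpha(\bw)+\alpha(\bw')\ge t$. If $n_1=-1$, then $\ell_3(\by)\le3$ gives
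$\beta(\bw)+\beta(\bw')\ge3-\mu\ge t$. In either case,
\begin{equation}\label{eq:deficit}
\rho+\rho'\ge\mu t/2.
\end{equation}

For $\bx\in B_{\bv}$ we have $x_3=t+c-(\alpha+\beta)/2$ and
$x_1+x_2=-c+(\beta-\alpha)/2$. Also $(\alpha+\beta)/2\le(H-h)/\mu$. The inequalities
$\ell_2(\bx)\le t+2b$ and $\ell_1(\bx)\le3-|Q-c|$ therefore give
$$\pm\varphi(\bx)\le\varphi_\pm+\kappa\bigl(H-h(\bx)\bigr),$$
where
$$\kappa=\frac{1+Q/P}\mu,\qquad \varphi_+=P-Q-c+\frac{Qc}P,\qquad
\varphi_-=P-|Q-c|-\frac{Qc}P.$$
Here $\varphi_++\varphi_-=2(P-m)$ and $\varphi_\pm\ge\mu-Q$. Substitution
in~\eqref{eq:two-D} yields
\begin{align*}
2D&\le(\varphi_++\kappa\rho)(H-\rho')+(\varphi_-+\kappa\rho')(H-\rho)\\
&\le2G-(\rho+\rho')\,\Gamma/\mu,\qquad \Gamma:=\mu(\mu-Q)-(1+Q/P)H.
\end{align*}
It follows that $D\le G-t\Gamma/4$: use~\eqref{eq:deficit} if $\Gamma\ge0$, and
$D\le G$ if $\Gamma<0$.

Since $H/P\le t+2c=3-\mu$, we have $\Gamma\ge\mu^2-H-3m$. Thus
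$$D\le(P-m)H-\tfrac t4(\mu^2-H-3m).$$
The right side decreases with $m$, because $H\ge t$. Replacing $m$ by $c$ gives
$$D\le\tfrac12\lambda(3-\lambda)\bigl(\lambda+\tfrac32\bigr)
+\tfrac12\lambda(5\lambda-9)c-3(\lambda-1)c^2.$$
For $\lambda\le\frac95$ this is less than $3.57$ by~\eqref{eq:cubic}. For
$\lambda\ge\frac95$, put $x=\lambda-2\in[-\frac15,1]$ and maximize over $c$. We obtain
$$D\le\frac{18}5+\frac{x^4-22x^3-3x^2+\frac{16}5x-\frac45}{48(\lambda-1)}.$$
The numerator is negative. For $x\le0$ this follows from $x^4-22x^3<\frac15$. For
$x\ge0$ it follows from $x^4\le x^3$ and the arithmetic--geometric mean inequality
$21x^3+\frac25+\frac25\ge4x$. Hence $D\le3.6$, and both cases contradict $D>3.68$.
\end{proof}

\begin{corollary}\label{cor:unimodular}
Assume~\eqref{eq:standing}. If $\bu_0,\ldots,\bu_3\in L$ are short and have sum zero,
then $|\det(\bu_1,\bu_2,\bu_3)|$ is $0$ or $D$.
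\end{corollary}

\begin{proof}
By Lemma~\ref{lem:four}, the only other possibility is that the $\bu_i$ generate a
sublattice $L'$ of index two. Then $2L$ contains a nonzero class of $L'/2L'$. These
classes are represented by the four vectors $\bu_i$ and the three sums $\bu_0+\bu_j$.
No $\bu_i/2$ lies in $L$, since its norm is at most $\frac32$. After relabeling,
$\bv=(\bu_0+\bu_1)/2\in L$. Put $\bw=\bu_0-\bv$ and $\bw'=\bu_2+\bv$. The four vectors
are $\bv\pm\bw$ and $-\bv\pm\bw'$, and $|\det(\bv,\bw,\bw')|=D$. This contradicts
Proposition~\ref{prop:index-two}.
\end{proof}

\section{Six Kuhn tetrahedra from a balanced weight}\label{sec:kuhn}

Assume~\eqref{eq:standing} throughout this section. A \emph{cell} is a set of four
affinely independent points of $L$ contained in a translate of $K$. There are
finitely many cells up to translation. We show that the six Kuhn tetrahedra of some
basis are cells. The first two lemmas adapt~\cite[Lemma~6.1 and
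Proposition~6.2]{LX}, with Corollary~\ref{cor:unimodular} in place of the hypothesis
$D>4$. A minimality argument then replaces the classification of edge directions
in that paper.

\subsection{Neighbors across a face}

\begin{lemma}\label{lem:apex}
Let $\bo,\bp,\bq,\br\in L$ be affinely independent with short differences. Then
$\bp,\bq,\br$ is a basis of $L$. Let $\bx\in L\setminus\{\bo,\bp,\bq\}$ have
$\bx,\bx-\bp,\bx-\bq$ short. If $\bx$ lies in the plane of $\bo,\bp,\bq$, these four
points form a parallelogram. If the plane separates $\bx$ from $\br$, then
$\bx+\br\in\{\bp,\bq,\bp+\bq\}$.
\end{lemma}

\begin{proof}
Corollary~\ref{cor:unimodular} applies to the sides of the closed path
$(\bo,\bp,\bq,\br)$ and gives the first assertion. Write
$\bx=n_1\bp+n_2\bq+n_3\br$. The closed paths $(\bo,\bx,\bq,\br)$,
$(\bo,\bx,\bp,\br)$, $(\bo,\bp,\bq,\bx)$ and $(\bp,\bx,\bq,\br)$ show that
$n_1$, $n_2$, $n_3$ and $n_1+n_2+n_3-1$ lie in $\{0,\pm1\}$. If $n_3=0$, then $\bx$
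is $\bp+\bq$ or $\pm(\bp-\bq)$. If $n_3=-1$, then $(n_1,n_2)$ is $(1,0)$, $(0,1)$
or $(1,1)$.
\end{proof}

A \emph{weight} is an integer function $\omega$ on cells that is invariant under
lattice translations and under $\bx\mapsto-\bx$. We set it equal to zero on other
tetrahedra. Its \emph{mass} is the sum of its values over translation classes. It is
\emph{balanced} if, for each lattice triangle, the cells containing the triangle
have the same total weight on its two sides.

\begin{lemma}\label{lem:weight}
There is a balanced weight of nonzero mass.
\end{lemma}

\begin{proof}
Take $z$ from Proposition~\ref{prop:chain}, and let $\iota$ be the reflection
$\bx\mapsto-\bx$. The chain $z-\iota z$ has zero boundary and $d(z-\iota z)=12$. It
contains no parallelogram, because $\iota[\bo,\bp,\bq,\bp+\bq]$ is a translate of
$[\bp+\bq,\bq,\bp,\bo]=[\bo,\bp,\bq,\bp+\bq]$. By Lemma~\ref{lem:apex}, its other
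coplanar terms share no face with a cell. They can therefore be deleted without
changing the boundary or the value of $d$.

Let $\omega(T)$ be the coefficient of the positively oriented cell $T$. The
reflection reverses orientations and changes the sign of the chain, so
$\omega(-T)=\omega(T)$. Two positively oriented cells induce opposite orientations on
a common face exactly when they lie on opposite sides of it. Thus $\omega$ is
balanced. Its mass is $12$, since every cell is unimodular.
\end{proof}

\subsection{Completing a family of six cells}

Suppose that $L=AL_0$, and denote the point $A\bx$ by $\bx\in L_0$. For
$\{i,j,l\}=\{1,2,3\}$, let $\mathcal T_j$ be the class of the tetrahedron
$$\be_i+\{\pm\be_i,\ \be_j\pm\be_l\}$$
under translations and central reflection. This class does not depend on the order
of $i$ and $l$. Its edge vectors are the sign vectors, $\pm2\be_i$ and $\pm2\be_l$.
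Signed permutations of the coordinates permute $\mathcal T_1,\mathcal T_2,\mathcal T_3$
according to their indices. Each $\mathcal T_j$ consists of two translation classes,
and together they are the six Kuhn tetrahedra of the basis
$(1,1,-1),(1,-1,1),(-1,1,1)$.

\begin{proposition}\label{prop:kuhn}
There is a matrix $A$ with $L=AL_0$ such that $\mathcal T_1,\mathcal T_2,\mathcal T_3$
consist of cells.
\end{proposition}

\begin{proof}
Among balanced weights of nonzero mass, choose $\omega$ with the fewest classes in
its support. The weights on the two sides of a triangle, summed over all translation
classes of triangles, give four times the mass. Hence some triangle has cells of
nonzero weight on both sides. By Lemma~\ref{lem:apex}, we can write two such cells as
$\{\bo,\bp,\bq,\br\}$ and $\{\bo,\bp,\bq,\bp-\br\}$ after a translation. Choose $A$ so
that $\bp,\bq,\br$ have coordinates $(2,0,0),(1,1,1),(1,1,-1)$. Then $L=AL_0$, and two
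of the three classes $\mathcal T_j$ have nonzero weight.

Call coordinates \emph{admissible} if the sign vectors and $2\be_1,2\be_2,2\be_3$
all represent short vectors. The coordinates just chosen are admissible. Call a pair
$\{i,j\}$ \emph{active} if one of $2\be_i\pm2\be_j$ represents a short vector. In
admissible coordinates at most one pair is active. Indeed, for any signs
$\epsilon,\epsilon'$, the four vectors
$$2\be_i+2\epsilon\be_j,\qquad -2\epsilon\be_j,\qquad 2\epsilon'\be_l,\qquad
-2\be_i-2\epsilon'\be_l$$
have sum zero and generate a sublattice of index two in $L_0$. By
Corollary~\ref{cor:unimodular}, they are not all short.

Each face of a member of $\mathcal T_1\cup\mathcal T_2\cup\mathcal T_3$ has one edge
$\pm2\be_i$, and we call $i$ its \emph{type}. Up to translations and signed
permutations, the face is $\{\bo,(2,0,0),(1,1,1)\}$. The apices $(1,1,-1)$ and
$(1,-1,1)$ lie on opposite sides of this face. They give members of $\mathcal T_2$ and
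$\mathcal T_3$, and both have short edges. Applying Lemma~\ref{lem:apex} to each of
them shows that the apex of any cell containing the face is one of
\begin{equation}\label{eq:apices}
(1,1,-1),\ (0,2,0),\ (2,2,0)\qquad\text{or}\qquad(1,-1,1),\ (0,0,2),\ (2,0,2),
\end{equation}
according to its side. The second and third points of the first list require
$\{1,2\}$ to be active. Those of the second list require $\{1,3\}$ to be active.
Consequently:
\begin{enumerate}
\item[($*$)] If no active pair contains $i$, then every cell containing a face of type
$i$ belongs to $\mathcal T_j\cup\mathcal T_l$, and
$\omega(\mathcal T_j)=\omega(\mathcal T_l)$.
\end{enumerate}

If no pair is active, the three weights are equal and nonzero, and we are done.
Otherwise, relabel the coordinates so that $\{1,2\}$ is active. Then
$\omega(\mathcal T_1)=\omega(\mathcal T_2)$, and this value is nonzero. It remains to
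exclude $\omega(\mathcal T_3)=0$.

Fix $T=\{\bx_1,\ldots,\bx_4\}\in\mathcal T_3$. Call the vectors
$\bx_a+\bx_b-\bx_c-\bx_d$, where $\{a,b,c,d\}=\{1,2,3,4\}$, its \emph{diagonals}. Up to
sign they are $2\be_3$ and $2\be_1\pm2\be_2$, so at least two of the three are short.
The affine maps permuting the vertices of $T$ preserve the lattice and permute the
diagonals transitively. For each short diagonal $N$, choose such a map taking
$2\be_3$ to $\pm N$, and let $\mathcal T_1^N,\mathcal T_2^N$ be the images of
$\mathcal T_1,\mathcal T_2$. The transformed coordinates are admissible, and $\{1,2\}$
is again active in them. By ($*$), the classes $\mathcal T_1^N$ and $\mathcal T_2^N$
have a common weight $\omega_N$, and their faces with an edge $\pm N$ lie in no other
cells. Their remaining faces are faces of members of $\mathcal T_3$.

Now consider the face $\{\bx_a,\bx_b,\bx_c\}$ of $T$. By~\eqref{eq:apices}, no cell
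other than $T$ contains it on the side of $\bx_d$. On the other side the possible
apices are $\bx_a+\bx_b-\bx_d$ and the two analogous points. They give one member of
$\mathcal T_1^N\cup\mathcal T_2^N$ for each short diagonal $N$, and no further cells.
Hence
$$\sum_N\omega_N=\omega(\mathcal T_3).$$
Suppose that this is zero, and let $\omega'$ be the restriction of $\omega$ to the
classes $\mathcal T_1^N,\mathcal T_2^N$. No other cell of nonzero weight shares a face
with them, so $\omega'$ is balanced. Its mass is $4\sum_N\omega_N=0$. Then
$\omega-\omega'$ has the same mass as $\omega$ and a smaller support, contrary to the
choice of $\omega$.
\end{proof}

\section{Locating the matrix}\label{sec:matrix}

We complete the proof of Theorem~\ref{thm:structure} by estimating the permanent of
the matrix $(|a_{ij}|)$. The same calculation gives a direct proof of the determinant
bound in~\cite[Theorem~8.1]{LX}.

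\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $A$ from Proposition~\ref{prop:kuhn}, so that $|\det A|=D/4>0.92$. Each
$A\beps$ is an edge vector of a cell and is therefore short. For real numbers
$y_i,y_j,y_l,z$,
\begin{align*}
\sum_{\epsilon=\pm1}\bigl(|\epsilon y_i-z|+|y_j+\epsilon y_l-z|\bigr)
&=2\max\{|y_i|,|z|\}+2\max\{|y_l|,|y_j-z|\}\\
&\ge2\max\{|y_i|+|y_l|,|y_j|\}.
\end{align*}
The four points $A\{\pm\be_i,\be_j\pm\be_l\}$ lie within distance $\frac32$ of a common
center. Adding the four distances, as in~\cite[Lemma~8.2]{LX}, gives
\begin{equation}\label{eq:rows}
\sum_{r=1}^3\max\{|a_{ri}|+|a_{rl}|,\ |a_{rj}|\}\le3\qquad(j=1,2,3).
\end{equation}

Put $\bff_j=(1,1,1)-\be_j$. Write row $r$ of $(|a_{ij}|)$ as
$$\xi_r\be_{j(r)}+\sum_{j=1}^3\phi_{rj}\bff_j,\qquad
\xi_r,\phi_{rj}\ge0,\qquad \xi_r\phi_{r,j(r)}=0.$$
Here $\xi_r$ is the amount, if any, by which the largest entry exceeds the sum of the
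other two. Put
$$x_r=\xi_r+\sum_j\phi_{rj},\qquad \Phi_j=\sum_r\phi_{rj},\qquad
\Phi=\sum_j\Phi_j,\qquad u=\max_j\Phi_j.$$
The term of~\eqref{eq:rows} indexed by $r$ equals $x_r+\phi_{rj}$. Hence
\begin{equation}\label{eq:budget}
x_1+x_2+x_3\le3-u,\qquad \xi_1+\xi_2+\xi_3\le3-u-\Phi.
\end{equation}

Expand the permanent linearly in each row. A matrix whose rows are chosen among the
$\be_j$ and $\bff_j$ has permanent at most $1$, with two kinds of exceptions. The
permanent can be $2$ if all three rows are of the form $\bff_j$, or if the rows are
$\be_j,\bff_j,\bff_j$ in some order. The arithmetic--geometric mean inequality
and~\eqref{eq:budget} give
\begin{equation}\label{eq:permanent}
|\det A|\le x_1x_2x_3+\psi(\Phi),\qquad
\psi(\Phi)=\Bigl(\frac\Phi3\Bigr)^3+(3-u-\Phi)\frac{u^2}4.
\end{equation}
The function $\psi$ is convex. If $u\ge\frac34$, then $u\le\Phi\le3-u$, and
$\psi(u)\le\frac38$ and $\psi(3-u)\le\frac{27}{64}$. In this case
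$|\det A|\le\frac{27}{32}<0.92$, which is excluded. Thus $u<\frac34$. Since
$0\le\Phi\le3u$, comparison with the endpoints gives $\psi(\Phi)\le\frac34u^2$, and so
$$0.92<x_1x_2x_3+\tfrac34u^2\le g(u),\qquad
g(u):=\Bigl(1-\frac u3\Bigr)^3+\frac34u^2.$$
The function $g$ is convex on $[0,\frac34]$, and both $g(0.09)$ and $g(\frac34)$ are
less than $0.92$. Therefore $u<0.09$ and $x_1x_2x_3>0.9139$. Together
with~\eqref{eq:budget}, this gives
$$x_1+x_2+x_3>2.91,\qquad \tfrac14x_r(3-x_r)^2>0.9139.$$
The second inequality forces $\frac23<x_r<1.37$. In particular,
$\xi_r\ge x_r-3u>0.39$.

Suppose that two indices $j(r)$ coincide, say $j(1)=j(2)$. Then all terms of the
expansion containing $\xi_1\xi_2$ vanish, and we may subtract $\xi_1\xi_2x_3>0.1$ from
the bound~\eqref{eq:permanent}. This gives $|\det A|<0.91$, a contradiction. So
$r\mapsto j(r)$ is a permutation. A signed permutation of the columns preserves $AL_0$
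and the set of vectors $A\beps$, and we use one to arrange that $j(r)=r$ and
$a_{rr}>0$. Then $a_{rr}=x_r$ and $\Phi_j=|a_{il}|+|a_{li}|$. The inequalities above
are now those of~\eqref{eq:structure}.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\subsection{Uniqueness and stability}

We use the overlap argument of~\cite[Lemma~5.1]{LX}. If $\bv\in L\setminus\{\bo\}$,
every coset of $L$ meets $K\setminus(K+\bv)$. Thus
$D\le\vol(K)-\vol(K\cap(K+\bv))$.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The hypothesis says that $D>63/16$, or $\eta<1/64$. If a nonzero $\bv\in L$ had
$|\bv|_1\le\frac32$, the set $K\cap(K+\bv)$ would contain $\bv/2+\frac34O$. This would
give $D\le\frac92-\frac9{16}=\frac{63}{16}$. Hence Theorem~\ref{thm:structure} applies,
and
$$1-\eta=|\det A|\le g(\delta)\le1-\delta+\tfrac{13}{12}\delta^2\le1-\tfrac9{10}\delta.$$
It follows that $0\le u\le\delta\le\frac{10}9\eta$, which bounds the off-diagonal
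entries. Moreover, $a_{11}a_{22}a_{33}\ge1-\eta-\eta^2$. Since
$x-1-\log x\ge(x-1)^2/3$ for $0<x\le\frac32$,
$$\frac13\sum_i(a_{ii}-1)^2\le-\delta-\log(1-\eta-\eta^2)\le1.1\,\eta.$$
This bounds the diagonal entries.

For sharpness, let $A=\diag(1+\tau,1-\tau,1)$ with $\tau$ small. If $y_i$ is the
distance from $x_i/a_{ii}$ to $2\Z$, then the distance from $\bx$ to $AL_0$ is
$\min\{\sum a_{ii}y_i,\,3-\sum a_{ii}y_i\}\le\frac32$. So $AL_0$ is a covering
lattice with $\eta=\tau^2$. For small $\tau$, no other matrix near the identity
represents it.
\end{proof}

\subsection{From integer coverings to real coverings}

From now on let $k\ge17$ and $n=2k+1$. Recall that $|S_k|=(n^3+5n)/6$.

\begin{lemma}\label{lem:real}
Suppose that $S_k+\Lambda=\Z^3$ and that $\Lambda\subseteq\Z^3$ has index
$\Delta>4n^3/27$. Then every nonzero vector of $\Lambda$ has norm greater than $k+1$,
and $(k+1)O+\Lambda=\R^3$.
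\end{lemma}

\begin{proof}
Suppose that $\bv\in\Lambda\setminus\{\bo\}$ has $t:=n-|\bv|_1\ge k$. As above,
$\Delta\le|S_k|-|S_k\cap(S_k+\bv)|$. Take a shortest grid path from $\bo$ to $\bv$.
If $t$ is odd, the intersection contains the ball of radius $(t-1)/2$ about the middle
vertex of the path. If $t$ is even, it contains the balls of radius $t/2-1$ about the
two middle vertices. These sets have $(t^3+5t)/6$ and $(t^3+2t)/6$ points. Hence
$$\Delta\le\frac{n^3+5n-k^3-2k}6<\frac{4n^3}{27}.$$
The last inequality is equivalent to $k^3>12k^2+78k+46$, which holds for $k\ge17$.
This proves the first assertion.

Consider a unit cube of $\Z^3$. Each of its points lies within distance $2$ of a given
vertex or within distance $1$ of the opposite vertex. The cube is therefore covered by
$(k+1)O+\Lambda$ if some vertex has distance at most $k-1$ from $\Lambda$.

Otherwise all eight vertices have distance exactly $k$. Choose a nearest point of
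$\Lambda$ to each vertex. It lies in the same open orthant as that vertex with respect
to the center of the cube, since no adjacent vertex of the cube is closer to it. The
eight chosen points are thus distinct and not coplanar, and they lie in a translate of
$(k+\frac32)O$. The determinant of a tetrahedron is affine in each vertex, so in $rO$
it is at most $2r^3$. Since $n\ge35$,
$$2\bigl(k+\tfrac32\bigr)^3=\frac{(n+2)^3}4<\frac{8n^3}{27}<2\Delta.$$
Take one of the eight points as origin, and express the other seven in a basis of
$\Lambda$. The resulting integer vectors span $\R^3$, and all their $3\times3$
determinants are $0$ or $\pm1$, as are all determinants of tetrahedra on the eight
points. Hence affine independence among the eight points is the same over $\R$ as
modulo $2$. In particular, the seven vectors represent the seven nonzero elements of
$\mathbb F_2^3$, with the same linear dependencies. This is a realization of the Fano
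plane over $\R$, which does not exist~\cite{Oxley}.
\end{proof}

\subsection{The upper bound and its equality cases}

\begin{proposition}\label{prop:upper}
If $S_k+\Lambda=\Z^3$ and $\Lambda\subseteq\Z^3$ has index $\Delta\ge F(k)$, then
$\Delta=F(k)$. After a signed permutation of the coordinates, $\Lambda=AL_0$ with $A$
as in~\eqref{eq:extremal}.
\end{proposition}

\begin{proof}
Put $L=\frac3{n+1}\Lambda$. For $n=35$ we have $\det L\ge6371/12^3>3.68$, and for
$n\ge37$ we have $\det L>4(37/38)^3>3.68$. By Lemma~\ref{lem:real}, $L$
satisfies~\eqref{eq:standing}. Let $\widehat A$ be the matrix given by
Theorem~\ref{thm:structure}, and put $A=\frac{n+1}3\widehat A$. Then $\Lambda=AL_0$.
The entries of $A$ lie in $\frac12\Z$, because $2\be_j\in L_0$. We shall use the
inequality
\begin{equation}\label{eq:dominant}
|A\by|_1\ge\sum_j|y_j|\Bigl(a_{jj}-\sum_{i\ne j}|a_{ij}|\Bigr),
\end{equation}
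and the same inequality for $\widehat A$.

We first show that $|A\beps|_1\le n$ for every sign vector $\beps$. We already know
that $|A\beps|_1\le n+1$. Suppose that equality holds for $\bv=A\beps$. Then $\bv/2$
has either zero or two nonintegral coordinates. In the latter case, round one of them
toward zero and the other away from zero. In both cases we obtain $\bx\in\Z^3$ with
$$|\bx|_1=|\bx-\bv|_1=k+1,\qquad |\bx-\bv/2|_1\le1.$$
Choose $\bw\in\Lambda$ with $|\bx-\bw|_1\le k$. Then $\bw\notin\{\bo,\bv\}$ and
$|\bv-2\bw|_1\le n+1$. Thus $\bv-2\bw=A\by$ with $\by\in\beps+2L_0$ and
$\by\ne\pm\beps$. Such a vector $\by$ has odd coordinates, and one of them has absolute
value at least $3$. By~\eqref{eq:structure} and~\eqref{eq:dominant},
$$|\widehat A\by|_1\ge(2.91-0.27)+2\bigl(\tfrac23-0.18\bigr)>3.$$
This says that $|A\by|_1>n+1$, a contradiction.

Consequently $\beps^{\mathsf T}A\beps\le n$ for every $\beps$, and averaging gives
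$\tr A\le n$. Suppose that $\tr A\le n-\frac12$. Then
$\frac9{2(n+1)}\le\delta<0.09$, where $\delta=3-\tr\widehat A$. The function $g$
decreases on $[0,0.09]$, and $|\det\widehat A|\le g(\delta)$. Hence
$$\Delta\le\frac4{27}\Bigl(n-\frac12\Bigr)^3+\frac94(n+1)<\frac{4n^3}{27},$$
which is false. Therefore $\tr A=n$, and $\beps^{\mathsf T}A\beps=n$ for every $\beps$.
This forces $a_{ji}=-a_{ij}$ for $i\ne j$. The bound $u\le\delta$
in~\eqref{eq:structure} becomes $|a_{ij}|+|a_{ji}|\le1$, so $a_{ij}\in\{0,\pm\frac12\}$.
Writing $a,b,c$ for the diagonal entries, we have
$$\Delta=4abc+4\bigl(a\,a_{23}^2+b\,a_{13}^2+c\,a_{12}^2\bigr),\qquad a+b+c=n.$$
Since $A(1,1,1)^{\mathsf T}\in\Z^3$, a diagonal entry is nonintegral exactly when its
row has just one nonzero off-diagonal entry.

Let $\Pi$ be the largest product of three nonnegative integers with sum $n$. It is
attained exactly when the factors differ by at most one, and $F(k)=4\Pi+n$. If $b$ and
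$c$ are nonintegral, then
\begin{equation}\label{eq:average}
4abc=2a\bigl(b-\tfrac12\bigr)\bigl(c+\tfrac12\bigr)
+2a\bigl(b+\tfrac12\bigr)\bigl(c-\tfrac12\bigr)+a\le4\Pi+a.
\end{equation}
Up to a permutation of the coordinates, there are four cases.

If $a_{12}=a_{13}=a_{23}=0$, then $\Delta\le4\Pi<F(k)$. If only $a_{23}$ is nonzero,
then~\eqref{eq:average} gives $\Delta\le4\Pi+2a<F(k)$, because $a<1.37(n+1)/3<n/2$.

If only $a_{23}$ is zero, then $\Delta=4abc+b+c\le F(k)$ by~\eqref{eq:average}.
Equality requires both integer triples in~\eqref{eq:average} to have product $\Pi$.
This means that $b=c$ and $|a-b|=\frac12$. Changes of coordinate signs then give the
second matrix in~\eqref{eq:extremal}.

If all three are nonzero, then $a,b,c$ are integers and $\Delta=4abc+n\le F(k)$.
Equality requires $abc=\Pi$, and we may order the diagonal increasingly. Changes of
coordinate signs can reverse any two of $a_{12},a_{13},a_{23}$. Exchanging two
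coordinates with equal diagonal entries reverses the sign of their product. These
operations give the first matrix in~\eqref{eq:extremal}.
\end{proof}

\subsection{The extremal lattices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be either matrix in~\eqref{eq:extremal}. The lattice $\Lambda=AL_0$ is contained
in $\Z^3$, and its index is $F(k)$ by the preceding calculation. In view of
Proposition~\ref{prop:upper}, it remains to show that $S_k$ meets every coset of
$\Lambda$.

For a sign vector $\beps$ we have $|A\beps|_1\ge\beps^{\mathsf T}A\beps=n$. If
$|\by|_1\ge4$, then~\eqref{eq:dominant} gives $|A\by|_1\ge4(n-5)/3\ge n$. So two distinct
congruent points of $S_k$ differ by one of the vectors $\pm2A\be_j$. The number of cosets
that meet $S_k$ is therefore at least
\begin{equation}\label{eq:count}
|S_k|-\sum_{j=1}^3\bigl|S_k\cap(S_k+2A\be_j)\bigr|.
\end{equation}

Let $\bv$ be an integer vector with nonnegative coordinates for which $t=n-|\bv|_1$ is
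positive and odd. Consider a grid line parallel to $\be_1$ whose last two coordinates
are at distance $e$ from the rectangle $[0,v_2]\times[0,v_3]$. It contains at most
$\max\{t-2e,0\}$ points of $S_k\cap(S_k+\bv)$. For $e\ge1$ there are $2(v_2+v_3)+4e$ such
lines. Summation gives
$$|S_k\cap(S_k+\bv)|\le tv_2v_3+\frac{(t^2+1)(v_2+v_3)}2+\frac{t^3+5t}6.$$
Put $s_j=n-2a_{jj}$. After a signed permutation of coordinates, this bounds the $j$th term
of the sum in~\eqref{eq:count}. The bound is $(s_j^3-s_j)/6$ if column $j$ of $A$ has two
nonzero off-diagonal entries, and $(s_j^3+2s_j)/6$ if it has one. Since
$s_1+s_2+s_3=n$,
$$n^3-s_1^3-s_2^3-s_3^3=3(s_1+s_2)(s_1+s_3)(s_2+s_3)=24\,a_{11}a_{22}a_{33}.$$
Thus~\eqref{eq:count} is at least $4a_{11}a_{22}a_{33}+n$ for the first matrix, and at
least $4ab^2+2b$ for the second. Both numbers equal $F(k)$, so every coset is met.
\end{proof}

The two lattices are inequivalent when both occur. Only the second contains a nonzero
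vector of norm at most $2k$ with a zero coordinate.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Theorem~\ref{thm:main} gives $M_3(k)=F(k)$ for $k\ge17$, and the search of Dougherty and
Faber gives it for $k\le18$. A circulant graph of degree six is an Abelian Cayley graph
with three generators and their inverses. The examples of order $F(k)$ in~\cite{DF} are
circulant, so the two maxima agree.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DF}
R.~Dougherty and V.~Faber,
\emph{The degree-diameter problem for several varieties of Cayley graphs I: The Abelian case},
SIAM J. Discrete Math. \textbf{17} (2004), 478--519.

\bibitem{Lewis}
R.~R.~Lewis,
\emph{The degree-diameter problem for circulant graphs of degree 8 and 9},
Electron. J. Combin. \textbf{21} (2014), no.~4, Paper 4.50; arXiv:1404.3948.

\bibitem{LX}
Y.~Lian and F.~Xue,
\emph{The lattice covering density of the regular octahedron},
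arXiv:2609.23210 (2026).

\bibitem{Oxley}
J.~Oxley,
\emph{Matroid Theory}, 2nd ed., Oxford University Press, Oxford, 2011.

\bibitem{Xue}
F.~Xue,
\emph{A criterion for lattice coverings and the lattice covering density of a tetrahedron},
arXiv:2611.40050 (2026).

\end{thebibliography}

\end{document}
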